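\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cores}{\operatorname{cores}}

\title[Approximation from the Hasse principle]{Weak approximation
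from the Hasse principle for rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Colliot-Th\'el\`ene's conjecture on weak approximation
for rationally connected varieties, over all number fields, is
equivalent to the Hasse principle over $\bQ$ for rationally connected
varieties with constant Brauer group. Over global function fields,
approximation likewise reduces to the existence of a point. The method
is to encode local conditions, including those at places of bad
reduction, in a fiber product of conic bundles. As an application, the
inverse Galois problem is reduced to an instance of the Hasse
principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:introduction}

Finding a rational point on a variety and approximating local points by
rational points are usually treated as two problems, the second harder
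than the first. For rationally connected varieties over the function
field of a complex curve, the first was solved in \cite{GHS}. Hassett
and Tschinkel solved the second at places of good reduction \cite{HT1},
and at certain places of bad reduction \cite{HT2}. Their work was
modeled on the corresponding questions over global fields, which are
open. We show that over global fields the two problems are equivalent.

Let $F$ be a number field or the function field of a curve over a
finite field. By a {\em rationally connected variety} we mean a smooth
projective variety which is separably rationally connected over the
algebraic closure. Colliot-Th\'el\`ene's conjecture, formulated for
number fields in \cite{CT}, asserts that for such a variety $X$ the set
$X(F)$ is dense in the Brauer--Manin set $X(\bA_F)^{\Br}$.

A rationally connected variety $X$ over a number field will be called
{\em unobstructed} if $\Br(\ov X)=0$ and $\Pic(\ov X)$ has a basis
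permuted by the Galois group. All Brauer classes on such a variety are
constant, over every extension of the ground field.

\begin{theo}\label{theo:main}
The following are equivalent:
\begin{enumerate}
\item every unobstructed rationally connected variety over $\bQ$ with
points in all completions of $\bQ$ has a rational point;
\item for every number field $F$ and every rationally connected variety
$X$ over $F$, the set $X(F)$ is dense in $X(\bA_F)^{\Br}$.
\end{enumerate}
The equivalence also holds when both statements are restricted to
geometrically rational varieties.
\end{theo}

The theorem rests on a construction, Theorem~\ref{theo:mainbis}, which
is valid in every characteristic. It attaches to $X$ a single algebraic
family of varieties, each birational to $X\times\bP^N$ over a quadratic
extension. Every approximation problem on $X$ away from the complex
places is solved by any rational point on a suitable member of this
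family. The geometric type of the member depends neither on the number
of places nor on the order of approximation. In particular:

\begin{theo}\label{theo:function}
Let $F$ be a global function field. Suppose that every rationally
connected variety over $F$ with nonempty Brauer--Manin set has a
rational point. Then $X(F)$ is dense in $X(\bA_F)^{\Br}$ for every
rationally connected variety $X$ over $F$.
\end{theo}

These results are reductions. We do not prove the conjecture itself,
nor any new case of it. Over number fields it is known, for example,
for
\begin{itemize}
\item Ch\^atelet surfaces;
\item smooth complete intersections of dimension large compared with
the degree;
\item compactifications of homogeneous spaces of connected linear groups
with connected stabilizers;
\end{itemize}
see \cite{Wi} for a survey, and \cite{TX} for recent work on
local-global principles over function fields.

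Several of our tools have a history. Quadratic forms have been used to
express inequalities between valuations since J.~Robinson \cite{Ro}.
Poonen \cite{Po1,Po2} used bundles of Ch\^atelet surfaces to select
rational points of a base variety, and Colliot-Th\'el\`ene, P\'al, and
Skorobogatov \cite{CPS} used conic and quadric bundles in the same way.
In \cite{Po2,CPS} the base has few rational points, and the outcome is
a failure of the Hasse principle. Here the base is rationally
connected, the local conditions are arbitrary, and the bundles have
bounded degree. The removal of Brauer classes by Severi--Brauer schemes
and universal torsors belongs to descent theory \cite{CS,Sk}. By itself
it reduces existence to existence and approximation to approximation.
The new step is the passage from one to the other.

\

Ekedahl \cite{Ek} and Colliot-Th\'el\`ene observed that weak
approximation for quotients of linear spaces would solve the inverse
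Galois problem (see \cite{Se}, Section 3.5). Combined with our
construction, their argument gives an unconditional statement:

\begin{theo}\label{theo:galois}
For every finite group $G$ there is an unobstructed rationally connected
variety $Y$ over $\bQ$, with points in all completions, such that every
point of $Y(\bQ)$ determines a Galois extension of $\bQ$ with group $G$.
\end{theo}

Koll\'ar and Szab\'o \cite{KS} found rational curves through prescribed
points on rationally connected varieties over a finite field, when the
field is large compared with the data. Existence of points over
$\bF_q(t)$ would remove this restriction:

\begin{coro}\label{coro:finite}
Assume the hypothesis of Theorem~\ref{theo:function} for $F=\bF_q(t)$.
Let $X_0$ be a rationally connected variety over $\bF_q$ and
$Z\subset\bP^1_{\bF_q}$ a finite subscheme. Then every
$\bF_q$-morphism $Z\ra X_0$ extends to $\bP^1_{\bF_q}$.
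\end{coro}

The conic bundles are introduced in Section~\ref{sect:conics}, and their
local points are prescribed in Section~\ref{sect:local}.
Theorem~\ref{theo:main} is proved in Section~\ref{sect:descent}, and the
applications in Section~\ref{sect:applications}.

\section{Adelic points and obstructions}
\label{sect:adelic}

Let $X$ be a rationally connected variety over a global field $F$. Then
$X(\bA_F)=\prod_v X(F_v)$, with the product topology, and
$$
X(\bA_F)^{\Br}=\Big\{(x_v):\ \sum_v\inv_v\alpha(x_v)=0
\text{ for all }\alpha\in\Br(X)\Big\}.
$$
This set contains $X(F)$. If $\pi:Y\ra X$ is a morphism with
$\pi^*:\Br(X)\ra\Br(Y)$ surjective, then
\begin{equation}\label{eq:preimage}
Y(\bA_F)^{\Br}=\pi^{-1}\big(X(\bA_F)^{\Br}\big).
\end{equation}

\begin{defi}
An {\em approximation datum} on $X$ consists of a point
$(x_v)\in X(\bA_F)^{\Br}$, a finite set $S$ of places of $F$, none of
them complex, and an open neighborhood $\Omega_v\subset X(F_v)$ of $x_v$
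for each $v\in S$. A {\em solution} is a point of $X(F)$ lying in
$\Omega_v$ for all $v\in S$.
\end{defi}

If $F$ has no complex places, then $X(F)$ is dense in $X(\bA_F)^{\Br}$
exactly when every approximation datum has a solution. Complex places
will be handled by restriction of scalars.

A nonarchimedean place $v$ is {\em good} if $X$ has a smooth projective
model over the ring of integers of $F_v$ with separably rationally
connected special fiber. All but finitely many places are good, since
separable rational connectedness is open in smooth projective families
(\cite{Ko}, IV.3.11).

\begin{lemm}\label{lemm:good}
If $(x_v)\in X(\bA_F)^{\Br}$ and $(y_v)\in X(\bA_F)$ differ only at good
places, then $(y_v)\in X(\bA_F)^{\Br}$.
\end{lemm}

\begin{proof}
By a theorem of Koll\'ar and Szab\'o \cite{KS}, at a good place $v$
every zero-cycle of degree zero on $X_{F_v}$ is rationally equivalent to
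zero. On a proper variety, evaluation of Brauer classes factors through
rational equivalence (\cite{CSk}, Chapter 6). Hence
$\alpha(x_v)=\alpha(y_v)$ for all $\alpha\in\Br(X)$ and all $v$.
\end{proof}

\section{Conics, residues, and Brauer groups}
\label{sect:conics}

We first recall the facts about residues that we need (\cite{CSk},
Chapters 1 and 3). Let $X$ be a smooth integral variety over a field
$k$, and $\xi\in X$ a point of codimension one. Let
$\gamma\in\Br(k(X))$ be a class which vanishes over the fraction field
of the strict henselization of $\cO_{X,\xi}$; this is automatic in
characteristic zero. Then $\gamma$ has a residue
$$
\partial_\xi\gamma\in H^1(k(\xi),\bQ/\bZ),
$$
which is zero if and only if $\gamma\in\Br(\cO_{X,\xi})$. Residues
commute with smooth pull-back. By purity \cite{Ce}, valid in every
characteristic, $\Br(X)$ is the intersection in $\Br(k(X))$ of the groups
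$\Br(\cO_{X,\xi})$.

\begin{lemm}\label{lemm:vertical}
Let $\pi:Y\ra X$ be a projective morphism of smooth integral
$k$-varieties whose generic fiber becomes a product of projective spaces
over the separable closure of $k(X)$. Let $\beta\in\Br(Y)$.
\begin{enumerate}
\item There is a class $\gamma\in\Br(k(X))$ with $\pi^*\gamma=\beta$.
\item If $\pi$ is smooth over $\xi$ and $\partial_\xi\gamma$ is defined,
then $\partial_\xi\gamma=0$.
\end{enumerate}
In particular, if $\pi$ is smooth and $k$ has characteristic zero, then
$\pi^*:\Br(X)\ra\Br(Y)$ is surjective.
\end{lemm}

\begin{proof}
Let $P$ be the generic fiber and $P^s$ its base change to the separable
closure. We have $\Br(P^s)=0$. The primitive generators of the extremal
rays of the nef cone form a Galois-stable basis of $\Pic(P^s)$, so
$H^1(k(X),\Pic(P^s))=0$. The Hochschild--Serre spectral sequence shows
that $\Br(k(X))\ra\Br(P)$ is surjective, which is (1).

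For (2), the fiber over $\xi$ is smooth and geometrically connected. Let
$\eta$ be its generic point. Since $k(\xi)$ is algebraically closed in
$k(\eta)$, the map
$$
H^1(k(\xi),\bQ/\bZ)\ra H^1(k(\eta),\bQ/\bZ)
$$
is injective. It sends $\partial_\xi\gamma$ to $\partial_\eta\beta=0$.
\end{proof}

Now let $X\subset\bP^N$ be a rationally connected variety of dimension
at least two over $F$. Let $V\subset\Gamma(X,\cO_X(2))$ be the space of
restrictions of quadratic forms. A tuple $g=(g_1,\ldots,g_N)\in V^N$ is
{\em transverse} if the $D_i=\{g_i=0\}\subset X$ are smooth divisors and
$D_1+\cdots+D_N$ has simple normal crossings over $\ov F$. By Bertini's
theorem, transverse tuples form a dense Zariski open subset of $V^N$.
Each $D_i$ is then geometrically irreducible, being smooth and ample on
a variety of dimension at least two.

\begin{defi}\label{defi:test}
Let $L/F$ be a separable quadratic extension, with norm form $n(x,y)$,
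and let $g$ be transverse. The {\em test variety}
$$
\pi:X_{L,g}\ra X
$$
is the fiber product over $X$ of the conic bundles
\begin{equation}\label{eq:conics}
n(x_i,y_i)=g_iz_i^2,\qquad i=1,\ldots,N,
\end{equation}
each taken in the bundle of lines in
$\cO_X(1)\oplus\cO_X(1)\oplus\cO_X$.
\end{defi}

\begin{prop}\label{prop:test}
The variety $X_{L,g}$ is smooth and projective, and over $L$ it is
birational to $X_L\times\bP^N$. In particular it is rationally
connected. The map
$$
\pi^*:\Br(X)\ra\Br(X_{L,g})
$$
is surjective.
\end{prop}

\begin{proof}
Over $L$ the norm form is a product of two independent linear forms, and
(\ref{eq:conics}) becomes $u_iw_i=g_iz_i^2$. At a geometric point of
$X$, the $g_i$ which vanish are part of a system of \'etale coordinates.
So $X_{L,g}$ is, \'etale locally on $X$, smooth over a product of copies
of the smooth surface
$$
\{uw=tz^2\}\subset\bP^2\times\bA^1.
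$$
The equations $w_i=z_i=0$ define a section $s$ of $\pi$ over $X_L$. Thus
the generic fiber is $(\bP^1)^N$ over $L(X)$. This proves the geometric
assertions.

Let $\beta\in\Br(X_{L,g})$, and write $\beta=\pi^*\gamma$ with
$\gamma\in\Br(F(X))$, by Lemma~\ref{lemm:vertical}. Pulling back by $s$
gives
\begin{equation}\label{eq:section}
\gamma_L=s^*\beta_L\in\Br(X_L).
\end{equation}
Since $X_L\ra X$ is \'etale, the residues of $\gamma$ are defined at all
points of codimension one. By Lemma~\ref{lemm:vertical} they vanish
except possibly along the $D_i$. By (\ref{eq:section}), the residue
along $D_i$ lies in the kernel of
$$
H^1(F(D_i),\bQ/\bZ)\ra H^1(L(D_i),\bQ/\bZ).
$$
This kernel is generated by the quadratic character $\chi$ of $L/F$.
Write the residue as $e_i\chi$, with $e_i\in\{0,1\}$.

Choose a linear form $\ell$ not vanishing on $X$, and let
$\alpha_i\in\Br(F(X))$ be the class of the cyclic algebra
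$(\chi,g_i/\ell^2)$. It has residue $\chi$ along $D_i$ and no other
residue, because $2\chi=0$. It is split by the $i$-th conic, so
$\pi^*\alpha_i=0$. By purity,
$$
\gamma-\sum_ie_i\alpha_i\in\Br(X),
$$
and this class pulls back to $\beta$.
\end{proof}

\section{Prescribing local points}
\label{sect:local}

We keep the notation of Section~\ref{sect:conics}. For $x\in X(F_v)$ and
$h\in V\otimes F_v$, the value $h(x)$ is defined up to a nonzero square.
It therefore makes sense to ask whether it is a norm from a quadratic
\'etale $F_v$-algebra $L_v$. The nonzero norms form an open subgroup of
$F_v^*$, and a {\em non-norm} will mean an element of its complement in
$F_v^*$. Taking $L_v=L\otimes F_v$, we see that
\begin{itemize}
\item $x$ lifts to $X_{L,g}(F_v)$ if every $g_i(x)$ is a nonzero norm,
or if $v$ splits in $L$;
\item $x$ does not lift if some $g_i(x)$ is a non-norm.
\end{itemize}

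\begin{lemm}\label{lemm:local}
Let $v$ be a place which is not complex. Let $L_v$ be $\bC$ if $v$ is
real, and the unramified quadratic extension of $F_v$ otherwise. Let
$\Omega_v\subset X(F_v)$ be an open neighborhood of a point $x_v$. Then
the tuples $g\in(V\otimes F_v)^N$ such that
\begin{enumerate}
\item each $g_i(x_v)$ is a nonzero norm from $L_v$;
\item for each $x\in X(F_v)\setminus\Omega_v$, some $g_i(x)$ is a
non-norm;
\end{enumerate}
form a nonempty open set.
\end{lemm}

\begin{proof}
The nonzero norms and the non-norms are both open in $F_v$, and
$X(F_v)\setminus\Omega_v$ is compact. So both conditions are open.

Choose homogeneous coordinates $\ell_0,\ldots,\ell_N$ over $F_v$ in which
$x_v=[1,0,\ldots,0]$. If $v$ is real, take $\epsilon>0$ so small that
$\Omega_v$ contains all points of $X(F_v)$ with
$|\ell_i|\le\epsilon|\ell_0|$ for $i=1,\ldots,N$. Then
$$
g_i=\epsilon^2\ell_0^2-\ell_i^2
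$$
satisfies (1) and (2).

If $v$ is nonarchimedean, the nonzero norms are the elements of even
valuation. Let $\varpi$ be a uniformizer. Take $m$ so large that
$\Omega_v$ contains all points of $X(F_v)$ with $\ell_0\ne0$ and
$v(\ell_i/\ell_0)>m$ for $i=1,\ldots,N$, and put
$$
g_i=\varpi^{2m}\ell_0^2+\varpi^{-1}\ell_i^2.
$$
Condition (1) is clear. At a point outside $\Omega_v$ there is an
$i\ge1$ with $\ell_i\neq0$ and $v(\ell_i)\le v(\ell_0)+m$, where
$v(0)=\infty$. For this $i$ the valuation $v(g_i)=2v(\ell_i)-1$ is odd.
\end{proof}

It remains to choose global data with this local behavior, without
losing points at the other places.

\begin{theo}\label{theo:mainbis}
Let $X\subset\bP^N$ be a rationally connected variety of dimension at
least two over a global field $F$, and let $((x_v),S,(\Omega_v))$ be an
approximation datum. There is a test variety $\pi:X_{L,g}\ra X$ such that
\begin{enumerate}
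\item $X_{L,g}(\bA_F)^{\Br}\neq\emptyset$;
\item $\pi(X_{L,g}(F_v))\subset\Omega_v$ for every $v\in S$.
\end{enumerate}
In particular, every rational point of $X_{L,g}$ maps to a solution.
\end{theo}

\begin{proof}
We may assume $S\ne\emptyset$. By approximating the coefficients of a
quadratic polynomial, choose a separable quadratic extension $L/F$ whose
completion at each $v\in S$ is the field $L_v$ of
Lemma~\ref{lemm:local}.

Fix quadratic forms $h_1,\ldots,h_M$ restricting to a basis of $V$; note
that $M\ge2$. Choose a finite set of places $T\supset S$, containing the
archimedean places, such that for $v\notin T$, with residue field
$\kappa_v$:
\begin{enumerate}
\item[(a)] $L/F$ is unramified at $v$;
\item[(b)] the closure of $X$ in $\bP^N$ over the integers of $F_v$ is
smooth, with separably rationally connected special fiber $X_v$;
\item[(c)] the $h_j$ are $v$-integral, and their reductions are linearly
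independent on $X_v$;
\item[(d)] a form of degree $2N$ which does not vanish identically on
$X_v$ is nonzero at some point of $X_v(\kappa_v)$.
\end{enumerate}
To see that (d) can be arranged, put $d=\dim X$ and $q_v=\#\kappa_v$. By
the Lang--Weil estimate $\#X_v(\kappa_v)=q_v^d+O(q_v^{d-1/2})$. By
B\'ezout's theorem such a form has $O(q_v^{d-1})$ zeros on
$X_v(\kappa_v)$. Both implied constants depend only on $N$ and $\deg X$.

For $v\in T$ we define a nonempty open set
$\cU_v\subset(V\otimes F_v)^N$. For $v\in S$ it is the set given by
Lemma~\ref{lemm:local}. For $v\in T\setminus S$ it is the set of $g$ such
that each $g_i(x_v)$ is a nonzero norm from $L\otimes F_v$. A nonempty
$v$-adic open set is Zariski dense, so after shrinking $\cU_v$ we may
assume that it consists of transverse tuples and is a product
$\cU_{v,1}\times\cdots\times\cU_{v,N}$.

Choose a place $v_0\notin T$ which splits in $L$. For each $i$ we claim
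that there is an element
$$
g_i=c_1h_1+\cdots+c_Mh_M\in V
$$
which lies in $\cU_{v,i}$ for all $v\in T$, and such that at each
$v\notin T\cup\{v_0\}$ the $c_j$ are integral and not all in the maximal
ideal. Shrink $\cU_{v,i}$ to a product of $M$ open subsets of $F_v^*$.
By strong approximation away from $v_0$, each $c_j$ may be chosen in the
prescribed sets at $T$, and integral outside $T\cup\{v_0\}$. Choose $c_1$
first. It is nonzero, so it is a unit at all but finitely many places
outside $T\cup\{v_0\}$. At those finitely many places we require in
addition that $c_2$ be a unit. This proves the claim.

The tuple $g=(g_1,\ldots,g_N)$ is transverse, and assertion (2) follows
from Lemma~\ref{lemm:local}.

We prove (1). For $v\in T\cup\{v_0\}$ the point $y_v:=x_v$ lifts to
$X_{L,g}(F_v)$. Let $v$ be any other place. By (c), no $g_i$ vanishes
identically on the integral variety $X_v$. By (d), the product
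$g_1\cdots g_N$ is nonzero at some point of $X_v(\kappa_v)$. By Hensel's
lemma this point is the reduction of some $y_v\in X(F_v)$. In primitive
coordinates all the $g_i(y_v)$ are units, hence norms by (a). So $y_v$
lifts to $X_{L,g}(F_v)$ as well.

The adelic points $(x_v)$ and $(y_v)$ differ only at good places. By
Lemma~\ref{lemm:good}, $(y_v)\in X(\bA_F)^{\Br}$. By
Proposition~\ref{prop:test} and (\ref{eq:preimage}), every lift of
$(y_v)$ lies in $X_{L,g}(\bA_F)^{\Br}$.
\end{proof}

The assumption on the dimension is harmless, since $X$ may be replaced by
$X\times\bP^2$, which has the same Brauer group.
Theorem~\ref{theo:function} follows at once: by hypothesis, the test
variety attached to any approximation datum has a rational point.

\begin{exam}
Let $X\subset\bP^N$ be a smooth Fano hypersurface of degree $e$ and
dimension at least two over a number field. Setting $z_i=1$ in
(\ref{eq:conics}) shows that $X_{L,g}$ is birational to a singular
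complete intersection of type $(e,2,\ldots,2)$ in $\bP^{3N}$, with $N$
quadrics. Its anticanonical sheaf is $\cO(N+1-e)$, as for $X$.
\end{exam}

\section{Unobstructed varieties}
\label{sect:descent}

In this section $F$ is a number field. For a rationally connected variety
$X$ over $F$, the group $\Pic(\ov X)$ is free of finite rank, and
$\Br(\ov X)$ is finite, isomorphic to the torsion subgroup of
$H^3(X(\bC),\bZ)$. If $X$ is unobstructed then
$H^1(F,\Pic(\ov X))=0$, so $\Br(F)\ra\Br(X)$ is surjective and
$$
X(\bA_F)^{\Br}=X(\bA_F).
$$

\begin{prop}\label{prop:descent}
Let $X$ be a rationally connected variety over $F$, and let
$(x_v)\in X(\bA_F)^{\Br}$. There are an unobstructed rationally connected
variety $Y$ and a morphism $Y\ra X$ such that $(x_v)$ lifts to
$Y(\bA_F)$. If $X$ is geometrically rational, $Y$ may be taken
geometrically rational.
\end{prop}

\begin{proof}
We first remove the geometric Brauer group. If $\Br(\ov X)=0$, in
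particular if $X$ is geometrically rational, put $R=X$. Otherwise choose
a finite extension $E/F$ and classes
$\alpha_1,\ldots,\alpha_r\in\Br(X_E)$ which generate $\Br(\ov X)$. For a
place $w$ of $E$ above $v$, write $x_w$ for $x_v$ viewed in $X(E_w)$.
Then
$$
\sum_w\inv_w\alpha_j(x_w)=\sum_v\inv_v(\cores_{E/F}\alpha_j)(x_v)=0.
$$
By class field theory, the local classes $\alpha_j(x_w)$ come from an
element of $\Br(E)$. Subtracting it from $\alpha_j$, we may assume that
$\alpha_j(x_w)=0$ for all $j$ and $w$.

By Gabber's theorem (\cite{CSk}, Chapter 4), $\alpha_j$ is the class of a
Severi--Brauer scheme $P_j\ra X_E$. Let $P$ be the fiber product of the
$P_j$ over $X_E$, and let
$$
R=\Res_{X_E/X}(P)\ra X
$$
be its Weil restriction along the finite \'etale morphism $X_E\ra X$.
This morphism is smooth and projective, and its geometric fibers are
products of projective spaces. So $R$ is rationally connected, by
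\cite{GHS}. The fiber of $P$ over each $x_w$ has an $E_w$-point, so
$(x_v)$ lifts to $R(\bA_F)$.

Apply Lemma~\ref{lemm:vertical} over $F$ and over $\ov F$. Over $F$ it
shows, by (\ref{eq:preimage}), that the lift lies in $R(\bA_F)^{\Br}$.
Over $\ov F$ it shows that $\Br(\ov R)$ is generated by the pull-backs of
the $\alpha_j$. These vanish, because $\ov R\ra\ov X$ factors through each
$P_j\otimes_E\ov F$. Hence $\Br(\ov R)=0$.

We now use the descent theorem of Colliot-Th\'el\`ene and Sansuc
(\cite{CS}; \cite{Sk}, Section 6.1): on a smooth projective
geometrically integral variety whose geometric Picard group is free of
finite rank, every point of the Brauer--Manin set lifts to an adelic
point of some universal torsor. Let $\cT\ra R$ be such a torsor for our
point. Let $Y$ be a smooth projective compactification of $\cT$ to which
the morphism to $R$ extends. Then $(x_v)$ lifts to $Y(\bA_F)$.

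Over $\ov F$ a torsor under a torus is Zariski locally trivial, so $\ov Y$
is birational to $\ov R\times\bP^\rho$, where $\rho$ is the rank of
$\Pic(\ov R)$. Thus $Y$ is rationally connected, $\Br(\ov Y)=0$, and $Y$
is geometrically rational if $R$ is. A universal torsor satisfies
$\ov F[\cT]^*=\ov F^*$ and $\Pic(\ov{\cT})=0$. It follows that the prime
divisors contained in $\ov Y\setminus\ov{\cT}$ form a basis of
$\Pic(\ov Y)$. The Galois group permutes them, so $Y$ is unobstructed.
\end{proof}

\begin{lemm}\label{lemm:weil}
If $Y$ is an unobstructed rationally connected variety over $F$, then
$\Res_{F/\bQ}(Y)$ is an unobstructed rationally connected variety over
$\bQ$.
\end{lemm}

\begin{proof}
Geometrically, the restriction of scalars is the product of the
conjugates of $Y$, so it is rationally connected. Its Picard group is the
direct sum of their Picard groups. As a Galois module it is induced from
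$\Pic(\ov Y)$, and so it has a permuted basis. The complex points of each
conjugate form a simply connected manifold, with $H^1=0$ and with $H^2$
and $H^3$ torsion free. By the K\"unneth formula, $H^3$ of the product is
torsion free. Its geometric Brauer group therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Statement (2) implies (1), since the Brauer--Manin set of an unobstructed
variety is the set of all its adelic points.

Assume (1). Let $X$ be rationally connected over $F$, and let
$\Omega\subset X(\bA_F)$ be an open set meeting $X(\bA_F)^{\Br}$. We must
find a rational point in $\Omega$. By Proposition~\ref{prop:descent}
there is a morphism $Y\ra X$, with $Y$ unobstructed, such that the
preimage of $\Omega$ in $Y(\bA_F)$ is nonempty. It suffices to show that
$Y(F)$ is dense in $Y(\bA_F)$.

Put $Z=\Res_{F/\bQ}(Y)\times\bP^2$. Restriction of scalars identifies
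$Y(F)$ and $Y(\bA_F)$ with the rational and adelic points of the first
factor, compatibly with the topologies. So it suffices to show that
$Z(\bQ)$ is dense in $Z(\bA_\bQ)$. By Lemma~\ref{lemm:weil},
$Z(\bA_\bQ)=Z(\bA_\bQ)^{\Br}$. As $\bQ$ has no complex place, we are
reduced to solving an approximation datum on $Z$.

Let $Z_{L,g}$ be the test variety given by Theorem~\ref{theo:mainbis}. It
is rationally connected and its Brauer--Manin set is nonempty. A second
application of Proposition~\ref{prop:descent} gives a morphism
$W\ra Z_{L,g}$, with $W$ unobstructed and $W(\bA_\bQ)\neq\emptyset$. By
(1), $W$ has a rational point. Its image in $Z$ is a solution.

If $X$ is geometrically rational, then so are $Y$, $Z$, $Z_{L,g}$, and
$W$. This proves the last assertion.
\end{proof}

\section{Galois groups and finite fields}
\label{sect:applications}

\begin{proof}[Proof of Theorem~\ref{theo:galois}]
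Choose a faithful linear representation of $G$ over $\bQ$, of dimension at
least two. Let $A$ be the open subset on which $G$ acts freely, let
$U=A/G$, and let $X$ be a smooth projective compactification of $U$. Then
$X$ is unirational over $\bQ$. In particular it is rationally connected
and has a rational point $x$.

To each conjugacy class $c\subset G$ assign a good prime $p_c$, distinct
classes receiving distinct primes. Let $\Omega_c\subset U(\bQ_{p_c})$ be
the set of points over which $A\ra U$ restricts to the unramified
$G$-torsor with Frobenius class $c$. This set is the image of the
$\bQ_{p_c}$-points of the twist of $A$ by that torsor. By Hilbert's
Theorem 90 the twist is a dense open subset of an affine space. Since it
is \'etale over $U$, the set $\Omega_c$ is open and nonempty.

Replace the component of $x$ at each $p_c$ by a point of $\Omega_c$. By
Lemma~\ref{lemm:good} we obtain an approximation datum. Let $X_{L,g}$ be
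the associated test variety. By Proposition~\ref{prop:descent} there is a
morphism $Y\ra X_{L,g}$, with $Y$ unobstructed and
$Y(\bA_\bQ)\neq\emptyset$.

The image in $X$ of a point of $Y(\bQ)$ lies in every $\Omega_c$, hence in
$U(\bQ)$. The fiber of $A\ra U$ over it defines a homomorphism
$\operatorname{Gal}(\ov\bQ/\bQ)\ra G$ whose image meets every conjugacy
class. No proper subgroup of a finite group has this property, so the
homomorphism is surjective.
\end{proof}

\begin{rema}
The intermediate variety $X_{L,g}$ in this proof has nonempty
Brauer--Manin set and is unirational over the quadratic field $L$. To
realize $G$ over $\bQ$ it is enough to find one rational point on it.
\end{rema}

\begin{proof}[Proof of Corollary~\ref{coro:finite}]
Put $X=X_0\otimes_{\bF_q}F$. By Esnault's theorem \cite{Es},
$X_0(\bF_q)\neq\emptyset$, so $X$ has a rational point. Every place of
$F$ is good for $X$. Lemma~\ref{lemm:good} gives
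$X(\bA_F)^{\Br}=X(\bA_F)$, and Theorem~\ref{theo:function} shows that
$X(F)$ is dense in $X(\bA_F)$.

Let $\phi:Z\ra X_0$ be a morphism. For each place $v$ in the support of
$Z$, the points of $X(F_v)=X_0(\widehat{\cO}_{\bP^1,v})$ which agree with
$\phi$ on $Z$ form an open set. It is nonempty because $X_0$ is smooth. A
point of $X(F)$ lying in all these sets is a morphism
$\bP^1_{\bF_q}\ra X_0$ extending $\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ce}
K.~\v{C}esnavi\v{c}ius.
\newblock Purity for the {B}rauer group.
\newblock {\em Duke Math. J.}, 168(8):1461--1486, 2019.

\bibitem{CT}
J.-L. Colliot-Th\'el\`ene.
\newblock Points rationnels sur les fibrations.
\newblock In {\em Higher dimensional varieties and rational points
(Budapest, 2001)}, volume~12 of {\em Bolyai Soc. Math. Stud.}, pages
171--221. Springer, Berlin, 2003.

\bibitem{CPS}
J.-L. Colliot-Th\'el\`ene, A.~P\'al, and A.~N. Skorobogatov.
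\newblock Pathologies of the {B}rauer--{M}anin obstruction.
\newblock {\em Math. Z.}, 282:799--817, 2016.

\bibitem{CS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
\newblock La descente sur les vari\'et\'es rationnelles, {II}.
\newblock {\em Duke Math. J.}, 54(2):375--492, 1987.

\bibitem{CSk}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov.
\newblock {\em The {B}rauer--{G}rothendieck group}, volume~71 of {\em
Ergebnisse der Math.}
\newblock Springer, Cham, 2021.

\bibitem{Ek}
T.~Ekedahl.
\newblock An effective version of {H}ilbert's irreducibility theorem.
\newblock In {\em S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989},
volume~91 of {\em Progr. Math.}, pages 241--249. Birkh\"auser, Boston,
1990.

\bibitem{Es}
H.~Esnault.
\newblock Varieties over a finite field with trivial {C}how group of
0-cycles have a rational point.
\newblock {\em Invent. Math.}, 151(1):187--191, 2003.

\bibitem{GHS}
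T.~Graber, J.~Harris, and J.~Starr.
\newblock Families of rationally connected varieties.
\newblock {\em J. Amer. Math. Soc.}, 16(1):57--67, 2003.

\bibitem{HT1}
B.~Hassett and Y.~Tschinkel.
\newblock Weak approximation over function fields.
\newblock {\em Invent. Math.}, 163:171--190, 2006.

\bibitem{HT2}
B.~Hassett and Y.~Tschinkel.
\newblock Approximation at places of bad reduction for rationally
connected varieties.
\newblock {\em Pure Appl. Math. Q.}, 4(3):743--766, 2008.

\bibitem{Ko}
J.~Koll\'ar.
\newblock {\em Rational curves on algebraic varieties}, volume~32 of {\em
Ergebnisse der Math.}
\newblock Springer, Berlin, 1996.

\bibitem{KS}
J.~Koll\'ar and E.~Szab\'o.
\newblock Rationally connected varieties over finite fields.
\newblock {\em Duke Math. J.}, 120(2):251--267, 2003.

\bibitem{Po1}
B.~Poonen.
\newblock Existence of rational points on smooth projective varieties.
\newblock {\em J. Eur. Math. Soc.}, 11(3):529--543, 2009.

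\bibitem{Po2}
B.~Poonen.
\newblock Insufficiency of the {B}rauer--{M}anin obstruction applied to
\'etale covers.
\newblock {\em Ann. of Math. (2)}, 171(3):2157--2169, 2010.

\bibitem{Ro}
J.~Robinson.
\newblock Definability and decision problems in arithmetic.
\newblock {\em J. Symbolic Logic}, 14:98--114, 1949.

\bibitem{Se}
J.-P. Serre.
\newblock {\em Topics in {G}alois theory}.
\newblock Jones and Bartlett, Boston, 1992.

\bibitem{Sk}
A.~N. Skorobogatov.
\newblock {\em Torsors and rational points}, volume 144 of {\em Cambridge
Tracts in Math.}
\newblock Cambridge University Press, Cambridge, 2001.

\bibitem{TX}
Z.~Tian and Z.~Xu.
\newblock Integral {T}ate conjecture for one-cycles and local-global
principle for rationally connected varieties, 2026.
\newblock arXiv:2612.03876.

\bibitem{Wi}
O.~Wittenberg.
\newblock Rational points and zero-cycles on rationally connected
varieties over number fields.
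\newblock In {\em Algebraic geometry: Salt Lake City 2015}, volume 97.2 of
{\em Proc. Sympos. Pure Math.}, pages 597--635. Amer. Math. Soc.,
Providence, RI, 2018.

\end{thebibliography}

\end{document}
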